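\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage{longtable}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\DD}{\mathbb D}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\Nzero}{\mathbb N_0}

\title[Normalized orbit frames and annuli]{Normalized orbit frames of normal operators are governed by a Carleson condition on annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krishtal and Pfander found a bounded normal operator $T$ and a vector $g$ for which
\[
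 \left\{\frac{T^kg}{\|T^kg\|}:k=0,1,2,\ldots\right\}
\]
is a frame, and Tian described the essential spectra and the eigenvalue moduli that such operators can have. We determine the operators themselves. If $\|T\|=1$, then a suitable $g$ exists exactly when $T$ is diagonal with simple eigenvalues in the open unit disk, these eigenvalues tend to the boundary and violate the Blaschke condition, and they satisfy Carleson's condition uniformly on all annuli in which their Blaschke sum is at most one. In that case $g$ is given by a closed formula. As an application, the diagonal operator with eigenvalues $e^{-1/j}e^{2\pi ij\alpha}$ has a normalized orbit frame if and only if $\alpha$ is badly approximable.
\end{abstract}

\maketitle

\section{Introduction and results}

Dynamical sampling asks when the orbit of a vector under an operator is a frame; see the survey \cite{ACKM}. For a normal operator $T$ and the unnormalized orbit $\{T^kg\}_{k\ge0}$ the answer is known: a suitable $g$ exists precisely when $T$ is diagonal and its eigenvalues form a Carleson sequence in the unit disk $\DD$ \cite{ACMT,ACCMP}. For the normalized orbit
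\[
 x_k=\frac{T^kg}{\|T^kg\|},\qquad k=0,1,2,\ldots,
\]
Aldroubi, Cabrelli, \c{C}akmak, Molter, and Petrosyan \cite{ACCMP} ruled out self-adjoint operators, and the same was conjectured for normal operators in \cite{ACKM}. Krishtal and Pfander \cite{KP} disproved the conjecture with an operator whose eigenvalues are scaled roots of unity on a sequence of circles.

The closest subsequent work is that of Tian. Let $\|T\|=1$ and suppose that $\{x_k\}$ is a frame. Then $T$ is diagonal, with eigenvalues in $\DD$ that accumulate only on the unit circle $\TT$; see \cite[Theorem 2.3]{Tian1}, where this is traced to Yu \cite{Yu}. In \cite{Tian1} Tian proved that the possible essential spectra are the closed subsets of $\TT$ of positive measure. In \cite{Tian2} he proved that numbers $0<r_j<1$ with $r_j\to1$ are the moduli of the eigenvalues of \emph{some} such operator if and only if $\sum_j(1-r_j)=\infty$. There the arguments of the eigenvalues come from a selection theorem of Kadison--Singer type, and the frame can be made nearly tight. In all three papers the operator is constructed along with the frame. They leave open the question, raised in the introduction of \cite{Tian2}, of which normal operators have a normalized orbit frame. We answer that question.

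In function-theoretic terms, the problem is one of interpolation in the space of power series with norm $\sum_k|a_k|^2\|T^kg\|^2$ \cite[Theorem 2.5]{Tian1}. Interpolating sequences have been described for the Hardy space \cite{Carleson58,SS}, for small Bergman spaces \cite{Seip}, for large radial weights \cite{BDK}, and for weights with doubling Laplacian \cite{MMO}. In our situation the weight is an unknown, it depends on the nodes, and it need not have the regularity assumed in those papers. The condition that we find involves the nodes alone.

\begin{definition}\label{def}
Let $\Lambda\subset\DD$. For an annulus $\Omega=\{a<|z|<b\}$ with $0<a<b<1$, and for $\lambda\in\Omega$, let
\[
 d_\Omega(\lambda)=\min\left\{\log\frac{|\lambda|}{a},\ \log\frac{b}{|\lambda|}\right\}.
\]
We call $\Omega$ \emph{light} if $\sum_{\lambda\in\Lambda\cap\Omega}d_\Omega(\lambda)\le1$. The set $\Lambda$ satisfies the \emph{annular Carleson condition} if
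\begin{equation}\label{AC}
 \sup_{\Omega\text{ light}}\ \sup_{\lambda\in\Lambda\cap\Omega}\ 
 \sum_{\lambda'\in\Lambda\cap\Omega,\ \lambda'\ne\lambda}
 \frac{d_\Omega(\lambda)\,d_\Omega(\lambda')}{|\lambda-\lambda'|^2}<\infty .
\end{equation}
\end{definition}

The name comes from the identity
\begin{equation}\label{pseudo}
 \left|\frac{1-\overline{\zeta'}\zeta}{\zeta-\zeta'}\right|^2
 =1+\frac{(1-|\zeta|^2)(1-|\zeta'|^2)}{|\zeta-\zeta'|^2},\qquad \zeta,\zeta'\in\DD .
\end{equation}
It shows that the usual Carleson condition is the boundedness of the sums in \eqref{AC}, with the disk in place of $\Omega$ and $1-|\lambda|^2$ in place of $d_\Omega(\lambda)$.

Multiplying $T$ by a positive number does not change its normalized orbits, so we may assume that $\|T\|=1$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $T$ be a normal operator on a Hilbert space $H$ with $\|T\|=1$. The following are equivalent.
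\begin{enumerate}[label=\textup{(\alph*)}]
\item There is $g\in H$ such that $\{T^kg/\|T^kg\|:k=0,1,2,\ldots\}$ is a frame for $H$.
\item There is an orthonormal basis $\{e_j\}_{j\ge1}$ of $H$ with $Te_j=\lambda_je_j$, where the $\lambda_j\in\DD$ are distinct, $|\lambda_j|\to1$,
\[
 \sum_{j=1}^\infty(1-|\lambda_j|)=\infty,
\]
and $\{\lambda_j\}$ satisfies the annular Carleson condition.
\end{enumerate}
Suppose that \textup{(b)} holds and $0<|\lambda_1|\le|\lambda_2|\le\cdots$. Define $\rho_j>0$ by
\begin{equation}\label{rho}
 \sum_{q=1}^\infty\Bigl(\rho_j-\bigl|\log|\lambda_q/\lambda_j|\bigr|\Bigr)_+=1 .
\end{equation}
Then, for every sufficiently large integer $K$, one may take
\begin{equation}\label{g}
 g=\sum_{j=1}^\infty\rho_j^{1/2}\Bigl(\,\prod_{q<j}\Bigl|\frac{\lambda_q}{\lambda_j}\Bigr|^{K}\Bigr)e_j .
\end{equation}
\end{theorem}

Section~\ref{sec:construction} shows that the vector \eqref{g} generates a frame, and Section~\ref{sec:necessity} shows that the conditions in (b) are necessary. The only substantial tools are the Carleson embedding theorem and the Shapiro--Shields interpolation theorem. In Section~\ref{sec:spirals} we apply the criterion to eigenvalues $r_je^{2\pi ij\alpha}$. This gives explicit arguments that work for all admissible moduli. It also gives two operators with the same moduli and the same essential spectrum, only one of which has a normalized orbit frame.

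\section{Construction of the frame orbit}\label{sec:construction}

We first outline the argument. As in \cite{KP}, the logarithm of the energy of $T^kg$ in each coordinate is an affine function of $k$, and we prescribe the upper envelope of these lines. Formula \eqref{g} lets the $j$-th line be on top for $K(j-1)\le k\le Kj$. At time $k=Kn$, the eigenvalues that carry appreciable energy lie in a light annulus, where Hardy space theory gives Riesz bounds that do not depend on $K$. All other eigenvalues contribute an error that is exponentially small in $K$. Adding these local estimates over a suitable sequence of times gives the frame inequalities. Table~\ref{tab} lists the notation.

\begin{longtable}{@{}p{0.14\textwidth}p{0.38\textwidth}p{0.40\textwidth}@{}}
\caption{Notation for the construction.}\label{tab}\\
\toprule
Symbol & Definition & Role\\
\midrule
\endhead
\bottomrule
\endfoot
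$z_j$ & $\theta_j+iy_j$, where $\lambda_j=e^{iz_j}$ & Logarithmic coordinates.\\
$d_I(y)$ & $\operatorname{dist}(y,\RR\setminus I)$ & Distance to the ends of $I=(\eta,\eta')$.\\
$\chi_I(l)$ & $\min\{l\eta,l\eta'\}$ & Exponent of the Hardy weight of $I$.\\
$\rho_j$ & $\sum_q(\rho_j-|y_q-y_j|)_+=1$ & Local scale at $z_j$.\\
$D(s,y)$ & See \eqref{D} & Decay of height $y$ at time $Ks$.\\
$v_j(k)$ & $\rho_j^{1/2}e^{-KD(k/K,y_j)}e^{ik\theta_j}$ & Rescaled coordinate of $T^kg$.\\
$I_n$ & $\{y:D(n,y)<1/2\}$ & Heights that matter at time $Kn$.\\
$N_+,N_-$ & See Section~\ref{subsec:intervals} & Numbers of later and earlier indices with height in $I_n$.\\
$\Lambda_m$, $n_m$ & See Section~\ref{subsec:blocks} & Blocks of indices and their centers.\\
\end{longtable}

\subsection{Logarithmic coordinates}\label{subsec:coordinates}

Let $Te_j=\lambda_je_j$, where $0<|\lambda_1|\le|\lambda_2|\le\cdots<1$ and $|\lambda_j|\to1$. A zero eigenvalue is dealt with in Section~\ref{subsec:conclusion}. Write
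\[
 \lambda_j=e^{iz_j},\qquad z_j=\theta_j+iy_j,\qquad y_1\ge y_2\ge\cdots>0 .
\]
We regard $z_j$ as a point of the cylinder $\CC/2\pi\ZZ$, and $|z-w|$ denotes distance on the cylinder. Then $|\lambda_q-\lambda_j|\asymp|z_q-z_j|$, with constants depending on $y_1$, and $\sum(1-|\lambda_j|)=\infty$ means that $\sum y_j=\infty$.

Annuli correspond to intervals $I=(\eta,\eta')$ with $0<\eta<\eta'$. Set
\[
 d_I(y)=\operatorname{dist}(y,\RR\setminus I),\qquad \chi_I(l)=\min\{l\eta,l\eta'\}.
\]
We call $I$ light if $\sum_jd_I(y_j)\le1$, and write $d_j=d_I(y_j)$ when $I$ is understood. A light interval contains finitely many $y_j$, and $d_j\le1$. Condition \eqref{AC} says that, for some $C_0$,
\begin{equation}\label{ACz}
 \sum_{q\ne j}\frac{d_qd_j}{|z_q-z_j|^2}\le C_0\qquad\text{for every light $I$ and every $j$.}
\end{equation}

For $g=\sum_jg_je_j$, let $u_j(k)=\langle x_k,e_j\rangle=g_j\lambda_j^k/\|T^kg\|$. Testing against the vector $\sum_j\overline{h_j}e_j$ shows that $\{x_k\}$ is a frame with bounds $A,B$ if and only if
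\begin{equation}\label{riesz}
 A\sum_j|h_j|^2\le\Bigl\|\sum_jh_ju_j\Bigr\|^2_{\ell^2(\Nzero)}\le B\sum_j|h_j|^2
\end{equation}
for all finitely supported $(h_j)$. We shall also use the following fact, which is proved by summing over dyadic shells. If points $w_q$ with masses $\sigma_q\ge0$ satisfy $|w_q-w|\ge r$, and $\sum_{|w_q-w|\le t}\sigma_q\le Ct$ for all $t\ge r$, then
\begin{equation}\label{dyadic}
 \sum_q\frac{\sigma_q}{|w_q-w|^2}\le\frac{4C}{r}.
\end{equation}

For the rest of this section we assume \eqref{ACz} and $\sum y_j=\infty$. The constants $c,C>0$, and those implied by $\lesssim$ and $\asymp$, depend only on $C_0$ and $y_1$. In particular, they do not depend on $K$.

\subsection{Riesz bounds on a light annulus}

We use two classical theorems, for finitely many distinct points $\zeta_j\in\DD$; see also \cite{Garnett}.

\emph{Carleson's embedding theorem} \cite{Carleson62}, in dual form. Suppose that $\sigma_j>0$ and that the sum of the $\sigma_j$ over $\{j:1-|\zeta_j|\le t,\ |\arg\zeta_j-\theta|\le t\}$ is at most $C_1t$ for all $\theta$ and all $t>0$. Then, with an absolute constant $C_2$,
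\[
 \sum_{l\ge0}\Bigl|\sum_j\gamma_j\zeta_j^l\Bigr|^2\le C_1C_2\sum_j\frac{|\gamma_j|^2}{\sigma_j}.
\]

\emph{The Shapiro--Shields theorem} \cite{SS}. Suppose that $\prod_{q\ne j}|\zeta_q-\zeta_j|/|1-\overline{\zeta_q}\zeta_j|\ge\delta>0$ for every $j$. Then, for any numbers $w_j$, there is $f\in H^2(\DD)$ with $f(\zeta_j)=w_j$ and $\|f\|_{H^2}^2\le C(\delta)\sum_j(1-|\zeta_j|^2)|w_j|^2$. The interpolant of least norm is a combination of Szeg\H{o} kernels, so $f$ may be taken analytic on $\overline\DD$.

\begin{lemma}\label{lem:packing}
If $I$ is light, then $\sum_{|z_j-z|\le t}\min\{d_j,t\}\lesssim t$ for all $z$ and all $t>0$.
\end{lemma}

\begin{proof}
Any two points of the disk $|z_j-z|\le t$ with $d_j,d_q>t$ contribute more than $1/4$ to \eqref{ACz}. Hence there are at most $1+4C_0$ such points.

Among the points of the disk with $0<d_j\le t$, select one with the largest $d_j$, remove all points within distance $4d_j$ of it, and repeat. By \eqref{ACz}, the points removed together with $z_j$, including $z_j$, have total mass $\sum d_q\le(1+16C_0)d_j$. Two selected points satisfy $|z_q-z_j|>4\max\{d_q,d_j\}$. If $y_q$ and $y_j$ lie in the same half of $I$, then $|y_q-y_j|=|d_q-d_j|$, so the angular distance between the points exceeds $d_q+d_j$. For each half of $I$, the arcs $(\theta_j-d_j,\theta_j+d_j)$ of the selected points are therefore disjoint, and they lie in an arc of length at most $4t$. Thus the selected $d_j$ add up to at most $4t$.
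\end{proof}

\begin{lemma}\label{lem:embedding}
Let $I$ be light, let $Y\in\RR$, and let $P(l)=\sum_j\gamma_je^{ilz_j}$, where the sum runs over indices with $y_j\in I$. If all these indices satisfy $y_j>Y$, then
\[
 \sum_{l\ge0}e^{2lY}|P(l)|^2\lesssim\sum_j\frac{|\gamma_j|^2}{\min\{d_j,|y_j-Y|\}}.
\]
If they all satisfy $y_j<Y$, the same bound holds for the sum over $l\le0$.
\end{lemma}

\begin{proof}
In the first case take $\zeta_j=e^{iz_j+Y}$ and $\sigma_j=\min\{d_j,y_j-Y\}$. For $t\le1/2$, the conditions $1-|\zeta_j|\le t$ and $|\theta_j-\theta|\le t$ imply $|z_j-(\theta+iY)|\le3t$ and $\sigma_j\le\min\{d_j,3t\}$. By Lemma~\ref{lem:packing}, these $\sigma_j$ have sum $\lesssim t$. For $t>1/2$ we use $\sum\sigma_j\le1$. The embedding theorem now applies. In the second case take $\zeta_j=e^{-iz_j-Y}$.
\end{proof}

\begin{lemma}\label{lem:annulus}
Let $I=(\eta,\eta')$ be light, with $\eta'\le y_1+1$, and let $P(l)=\sum_{y_j\in I}\gamma_je^{ilz_j}$. Then
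\[
 \sum_{l\in\ZZ}e^{2\chi_I(l)}|P(l)|^2\asymp\sum_j\frac{|\gamma_j|^2}{d_j}.
\]
\end{lemma}

\begin{proof}
The upper bound is Lemma~\ref{lem:embedding} with $Y=\eta$ and $Y=\eta'$. For the lower bound, we show that for any numbers $w_j$ there is a function $F(z)=\sum_{l\in\ZZ}a_le^{ilz}$, analytic for $\eta\le\operatorname{Im}z\le\eta'$, such that
\begin{equation}\label{interp}
 F(z_j)=w_j\quad(y_j\in I),\qquad \sum_l|a_l|^2e^{-2\chi_I(l)}\lesssim\sum_jd_j|w_j|^2 .
\end{equation}
This suffices: take $w_j=\overline{\gamma_j}/d_j$ and apply the Cauchy--Schwarz inequality to $\sum_j\gamma_jw_j=\sum_la_lP(l)$.

Split the indices into $E_-$ and $E_+$, according to whether $y_j$ lies in the lower or the upper half of $I$. By linearity and symmetry we may assume that $w_j=0$ on $E_+$. Put $W=\eta'-\eta$, $\zeta_j=e^{iz_j+\eta}$, and $\xi_j=e^{-iz_j-\eta'}$. Since $W\le y_1+1$, we have $|\zeta_q-\zeta_j|\asymp|\xi_q-\xi_j|\asymp|z_q-z_j|$.

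Let $b$ be the Blaschke product with zeros $\xi_q$, $q\in E_+$. For $j\in E_-$, identity \eqref{pseudo} gives
\[
 \log\frac1{|b(\xi_j)|}\lesssim W\sum_{q\in E_+}\frac{d_q}{|z_q-z_j|^2}.
\]
If $d_j\ge W/4$, the right side is at most $4C_0$. If $d_j<W/4$, then $|z_q-z_j|\ge W/4$ and $d_q\le W/2$ for $q\in E_+$, so the right side is bounded by Lemma~\ref{lem:packing} and \eqref{dyadic}. Hence $|b(\xi_j)|\ge c$ for $j\in E_-$.

For $j\in E_-$ we have $1-|\zeta_j|^2\le2d_j$. By \eqref{pseudo} and \eqref{ACz}, the points $\zeta_j$, $j\in E_-$, satisfy the hypothesis of the Shapiro--Shields theorem with $\delta\ge c$. We obtain $f$ with $f(\zeta_j)=w_j/b(\xi_j)$ for $j\in E_-$ and $\|f\|_{H^2}^2\lesssim\sum d_j|w_j|^2$. The function
\[
 F(z)=f(e^{iz+\eta})\,b(e^{-iz-\eta'})
\]
takes the required values. On each of the lines $\operatorname{Im}z=\eta$ and $\operatorname{Im}z=\eta'$, the mean of $|F|^2$ is at most $\|f\|_{H^2}^2$. Parseval's identity on these two lines gives \eqref{interp}.
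\end{proof}

\subsection{The generating vector and its orbit}

The function $r\mapsto\sum_q(r-|y_q-y_j|)_+$ is continuous and strictly increasing on $[0,y_j)$. It tends to infinity as $r\uparrow y_j$, because $\sum y_q=\infty$. Thus \eqref{rho} defines a unique $\rho_j\in(0,y_j)$. Since $d_I(y_q)\ge(d_I(y_j)-|y_q-y_j|)_+$, we have
\begin{equation}\label{dlerho}
 d_I(y_j)\le\rho_j\qquad\text{for every light }I .
\end{equation}

Let $y(u)=y_j$ for $j-1<u\le j$, and put
\[
 \Phi(s)=\int_0^sy(u)\,du,\qquad\Psi(y)=\sum_q(y_q-y)_+ .
\]
For $s\ge0$ and $y>0$, define
\begin{equation}\label{D}
 D(s,y)=\Psi(y)+sy-\Phi(s)=\int_0^s\bigl(y-y(u)\bigr)_+du+\int_s^\infty\bigl(y(u)-y\bigr)_+du .
\end{equation}
This function is nonnegative and convex in each variable, and $\partial_sD(s,y)=y-y(s)$ away from the integers. The coefficients in \eqref{g} are $g_j=\rho_j^{1/2}e^{-K\Psi(y_j)}$, so that
\begin{equation}\label{v}
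 g_j\lambda_j^k=e^{-K\Phi(k/K)}\,v_j(k),\qquad\text{where}\quad v_j(k)=\rho_j^{1/2}e^{-KD(k/K,y_j)}e^{ik\theta_j}.
\end{equation}
We shall prove that $\sum_j|v_j(k)|^2$ is bounded above and below, and that $\{v_j\}$ is a Riesz sequence when $K$ is large.

\subsection{The light interval attached to a given time}\label{subsec:intervals}

For an integer $n\ge1$,
\[
 D(n,y)=\sum_{q\le n}(y-y_q)_++\sum_{q>n}(y_q-y)_+ .
\]
This vanishes on $[y_{n+1},y_n]$ and tends to infinity as $y\to0$ and as $y\to\infty$. Hence
\[
 I_n=\{y>0:D(n,y)<1/2\}=(\eta,\eta'),\qquad 0<\eta<y_{n+1}\le y_n<\eta'\le y_n+\tfrac12 .
\]
Let $N_+=\#\{q>n:y_q>\eta\}$ and $N_-=\#\{q\le n:y_q<\eta'\}$. Both numbers are positive, $N_-\le n$, and
\begin{equation}\label{halves}
 \sum_{q=n+1}^{n+N_+}(y_q-\eta)=\frac12=\sum_{q=n-N_-+1}^{n}(\eta'-y_q).
\end{equation}

\begin{lemma}\label{lem:intervals}
With this notation, the following hold.
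\begin{enumerate}[label=\textup{(\roman*)}]
\item $\frac12\le\sum_jd_{I_n}(y_j)\le1$. In particular, $I_n$ is light.
\item $D(n,y)\ge\frac12+N_+(\eta-y)$ and $D(n,y)\ge\frac12+N_-(y-\eta')$ for all $y>0$.
\item $\rho_j\le|y_j-\eta|+3/N_+$ and $\rho_j\le|y_j-\eta'|+3/N_-$ for all $j$.
\item If $D(n,y_j)\le\frac14$, then $y_j-\eta\ge1/(4N_+)$, $\eta'-y_j\ge1/(4N_-)$, and $\rho_j\le13\,d_{I_n}(y_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The upper bound in (i) follows from \eqref{halves}. If the midpoint of $I_n$ is at least $y_{n+1}$, the terms of the first sum in \eqref{halves} equal $d_{I_n}(y_q)$. Otherwise this is true for the second sum. This gives the lower bound.

For (ii), note that $D(n,y)\ge\sum_{q=n+1}^{n+N_+}(y_q-y)=\frac12+N_+(\eta-y)$. For (iii), at least $N_+/2$ terms of the first sum in \eqref{halves} are at most $1/N_+$. With $r=|y_j-\eta|+3/N_+$, each of the corresponding indices contributes at least $2/N_+$ to $\sum_q(r-|y_q-y_j|)_+$. Hence $\rho_j\le r$. The statements for $\eta'$ follow in the same way from the second sum.

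The first two inequalities in (iv) follow from (ii). Together with (iii), they give $\rho_j\le13(y_j-\eta)$ and $\rho_j\le13(\eta'-y_j)$.
\end{proof}

We next write the vectors $v_j$ in terms of exponentials centered at time $Kn$. Let $k=Kn+l\ge0$ and $s=k/K$. By \eqref{D},
\[
 KD(s,y)=KD(n,y)+ly-K\bigl(\Phi(s)-\Phi(n)\bigr).
\]
We use this for $y=y_j$, and also for $y=\eta^*$, where $\eta^*=\eta$ if $l\ge0$ and $\eta^*=\eta'$ if $l<0$. Since $D(n,\eta^*)=1/2$ and $l\eta^*=\chi_{I_n}(l)$, we obtain
\begin{equation}\label{center}
 \sum_jh_jv_j(k)=e^{K(1/2-D(s,\eta^*))}\,e^{\chi_{I_n}(l)}\sum_j\gamma_je^{ilz_j},
 \qquad \gamma_j=h_j\rho_j^{1/2}e^{-KD(n,y_j)}e^{iKn\theta_j}.
\end{equation}

\subsection{Decomposition into blocks}\label{subsec:blocks}

Set $j_1=1$. Given $j_m$, let $n_m$ be the largest integer $n\ge j_m$ with $D(n,y_{j_m})\le1/32$. It exists because $D(j_m,y_{j_m})=0$ and $D(n,y_{j_m})\to\infty$. Then let $j_{m+1}$ be the smallest $j>n_m$ with $D(n_m,y_j)>1/32$. Note that $j_{m+1}\ge n_m+2$ and $y_{j_{m+1}}<y_{j_{m+1}-1}$. The blocks
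\[
 \Lambda_m=\{j_m,\ldots,j_{m+1}-1\}
\]
partition $\mathbb N$. By convexity, \eqref{dlerho}, and Lemma~\ref{lem:intervals},
\begin{equation}\label{block}
 D(n_m,y_j)\le\tfrac1{32}\quad\text{and}\quad d_{I_{n_m}}(y_j)\le\rho_j\le13\,d_{I_{n_m}}(y_j)\qquad\text{for }j\in\Lambda_m .
\end{equation}
The choice of $n_m$ and $j_{m+1}$ also gives
\begin{equation}\label{areas}
 \sum_{q\in\Lambda_m}(y_{j_m}-y_q)\ge D(n_m+1,y_{j_m})>\tfrac1{32},\qquad
 \sum_{q\in\Lambda_m}(y_q-y_{j_{m+1}})\ge D(n_m,y_{j_{m+1}})>\tfrac1{32}.
\end{equation}

Partition the times $s\ge0$ into $S_m=[j_m-1,j_{m+1}-1)$. Partition the heights $y>0$ into $V_1=(y_{j_2},\infty)$ and $V_m=(y_{j_{m+1}},y_{j_m}]$, $m\ge2$. Then $n_m\in S_m$, and $y_j\in V_m$ for $j\in\Lambda_m$.

\begin{lemma}\label{lem:growth}
Let $s\in S_m$. If $y\in V_{m'}$, then $D(s,y)\ge(|m-m'|-1)/32$. If $y$ is an endpoint of $I_{n_{m'}}$, then $D(s,y)\ge(|m-m'|-18)/32$.
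\end{lemma}

\begin{proof}
Let $y\in V_{m'}$. If $m<\nu<m'$, then $y\le y_{j_{\nu+1}}$ and $S_\nu$ lies to the right of $s$. By \eqref{areas}, $S_\nu$ contributes more than $1/32$ to the second integral in \eqref{D}. If $m'<\nu<m$, then $y>y_{j_\nu}$ and $S_\nu$ lies to the left of $s$, so it contributes more than $1/32$ to the first integral. This proves the first claim. An endpoint $y$ of $I_{n_{m'}}$ satisfies $D(n_{m'},y)=1/2$. By the first claim, it lies in some $V_\nu$ with $|\nu-m'|\le17$, and the second claim follows.
\end{proof}

\subsection{The normalization and the Bessel bound}

\begin{lemma}\label{lem:upper}
For every integer $K\ge1$ there is $C_K>0$ such that, for all $k\ge0$ and all finitely supported $(h_j)$,
\[
 C_K^{-1}\le\sum_j|v_j(k)|^2\le C_K\qquad\text{and}\qquad\Bigl\|\sum_jh_jv_j\Bigr\|^2\le C_K\sum_j|h_j|^2 .
\]
\end{lemma}

\begin{proof}
Let $s=k/K\in S_m$. By \eqref{block}, the $\rho_j$ in any one block add up to at most $13$. Lemma~\ref{lem:growth} therefore gives
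\[
 \sum_j|v_j(k)|^2\le13\sum_{m'}e^{-K(|m-m'|-1)_+/16}\lesssim1 .
\]
For the lower bound, choose an integer $n\ge1$ with $|s-n|\le1$. Then $D(s,y_j)\le\frac12+y_1$ whenever $y_j\in I_n$. By \eqref{dlerho} and Lemma~\ref{lem:intervals}(i), $\sum_j|v_j(k)|^2\ge\frac12e^{-K(1+2y_1)}$.

For the Bessel bound, let $f_{m'}=\sum_{j\in\Lambda_{m'}}h_jv_j$. Apply \eqref{center} to $f_{m'}$ with $n=n_{m'}$. Lemmas~\ref{lem:annulus} and~\ref{lem:growth}, together with \eqref{block}, show that
\[
 |f_{m'}(k)|\le e^{K/2}e^{-K(|m-m'|-18)/32}\,b_{m'}(k)\qquad\text{for }k/K\in S_m,
\]
where $b_{m'}\ge0$ and $\sum_kb_{m'}(k)^2\lesssim\sum_{j\in\Lambda_{m'}}|h_j|^2$. By the Cauchy--Schwarz inequality, $|\sum_{m'}f_{m'}(k)|^2$ is at most a constant depending on $K$ times $\sum_{m'}b_{m'}(k)^2$. Now sum over $k$.
\end{proof}

\subsection{The lower frame bound}

\begin{lemma}\label{lem:lower}
For every sufficiently large integer $K$ there is $c_K>0$ such that $\|\sum_jh_jv_j\|^2\ge c_K\sum_j|h_j|^2$ for all finitely supported $(h_j)$.
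\end{lemma}

\begin{proof}
Let $K\ge128$, $f=\sum_jh_jv_j$, and $\omega_m=(\sum_{j\in\Lambda_m}|h_j|^2)^{1/2}$. Fix $m$, and let $\eta,\eta',N_\pm$, $d_j$, $\chi=\chi_{I_n}$, and the coefficients $\gamma_j$ in \eqref{center} refer to $n=n_m$. Put
\[
 L_\pm=\lfloor KN_\pm/2\rfloor\ge KN_\pm/3,\qquad\Theta_m=\{-L_-,\ldots,L_+\}.
\]
Since $N_-\le n$, the window $Kn+\Theta_m$ lies in $\Nzero$.

The function $D(\cdot,\eta)$ decreases on $[n,n+N_+]$, and $D(\cdot,\eta')$ increases on $[n-N_-,n]$. Hence $D(s,\eta^*)\le1/2$ in \eqref{center} when $l\in\Theta_m$. This has two consequences. First,
\begin{equation}\label{window}
 |f(Kn+l)|\ge e^{\chi(l)}\Bigl|\sum_j\gamma_je^{ilz_j}\Bigr|,\qquad l\in\Theta_m .
\end{equation}
Second, by Lemma~\ref{lem:growth}, if $k\in Kn_m+\Theta_m$ and $k/K\in S_\nu$, then $|\nu-m|\le34$. Thus each $k$ belongs to at most $69$ of the windows.

We split the sum in \eqref{window} as $P_0+\sum_{m'\ge1}P_{m'}$. Here $P_0$ contains the terms with $D(n,y_j)\le1/4$, and $P_{m'}$ contains the terms with $j\in\Lambda_{m'}$ and $D(n,y_j)>1/4$.

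\emph{The main term.} Let $X=\sum|\gamma_j|^2/d_j$, summed over the indices in $P_0$. Lemma~\ref{lem:annulus} gives $\sum_{l\in\ZZ}e^{2\chi(l)}|P_0(l)|^2\ge cX$. To bound the part with $l>L_+$, substitute $l=L_++l'$. By Lemma~\ref{lem:intervals}(iv), this multiplies each coefficient by a factor of modulus $e^{-L_+(y_j-\eta)}\le e^{-K/12}$. By Lemma~\ref{lem:embedding} with $Y=\eta$, this part is at most $Ce^{-K/6}X$. The same holds for $l<-L_-$, using $\eta'$. By \eqref{block}, all indices of $\Lambda_m$ occur in $P_0$, and $X\ge e^{-K/16}\omega_m^2$. Hence, for large $K$,
\begin{equation}\label{mainterm}
 \|e^\chi P_0\|_{\ell^2(\Theta_m)}\ge c\,e^{-K/32}\,\omega_m .
\end{equation}

\emph{The error terms.} Fix $m'$ and consider $0\le l\le L_+$, where $\chi(l)=l\eta$. We apply Lemma~\ref{lem:embedding} with the light interval $I_{n_{m'}}$, separately to two groups of terms of $P_{m'}$.

For the terms with $y_j\ge\eta$, take $Y=\eta-1/L_+$ and use $e^{l\eta}\le e\cdot e^{lY}$. For the terms with $y_j<\eta$, substitute $l=L_++l'$ with $-L_+\le l'\le0$, take $Y=\eta+1/L_+$, and use $e^{l'\eta}\le e\cdot e^{l'Y}$. By Lemma~\ref{lem:intervals}(ii), the substitution multiplies $|\gamma_j|$ by
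\[
 e^{L_+(\eta-y_j)}\le e^{KD(n,y_j)/2}.
\]
In both groups $|y_j-Y|=|y_j-\eta|+1/L_+$. Since $1/L_+\ge2/(KN_+)$, Lemma~\ref{lem:intervals}(iii) and \eqref{block} give
\[
 \rho_j\lesssim K\min\bigl\{d_{I_{n_{m'}}}(y_j),\,|y_j-Y|\bigr\}.
\]
Consequently,
\[
 \sum_{l=0}^{L_+}e^{2\chi(l)}|P_{m'}(l)|^2\lesssim K\sum_j\frac{|\gamma_j|^2}{\rho_j}\,e^{KD(n,y_j)}=K\sum_j|h_j|^2e^{-KD(n,y_j)},
\]
where $j$ runs over the indices in $P_{m'}$.

The range $-L_-\le l\le0$ obeys the same bound. There one takes $Y=\eta'+1/L_-$ for the terms with $y_j\le\eta'$. For the terms with $y_j>\eta'$, one substitutes $l=-L_-+l'$ and takes $Y=\eta'-1/L_-$.

For the indices in $P_{m'}$, we average the inequality $D(n,y_j)>1/4$ with the one in Lemma~\ref{lem:growth} to get $D(n,y_j)\ge\frac18+\frac1{64}(|m-m'|-1)_+$. Since $K\ge128$, it follows that
\begin{equation}\label{error}
 \|e^\chi P_{m'}\|_{\ell^2(\Theta_m)}\lesssim\sqrt K\,e^{-K/16}\,e^{-|m-m'|}\,\omega_{m'} .
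\end{equation}

\emph{Summation.} Combining \eqref{window}, \eqref{mainterm}, and \eqref{error}, we find
\[
 c\,e^{-K/32}\omega_m\le\|f\|_{\ell^2(Kn_m+\Theta_m)}+C\sqrt K\,e^{-K/16}\sum_{m'}e^{-|m-m'|}\omega_{m'} .
\]
Take $\ell^2$ norms in $m$. Convolution with $e^{-|m|}$ has norm less than $3$, and the windows overlap at most $69$ times. Therefore
\[
 \bigl(c\,e^{-K/32}-3C\sqrt K\,e^{-K/16}\bigr)\Bigl(\sum_j|h_j|^2\Bigr)^{1/2}\le\sqrt{69}\,\|f\| .
\]
The factor on the left is positive for all large $K$.
\end{proof}

Lemma~\ref{lem:upper} with $k=0$ shows that the vector \eqref{g} belongs to $H$. By \eqref{v},
\[
 u_j(k)=\frac{v_j(k)}{\bigl(\sum_q|v_q(k)|^2\bigr)^{1/2}},
\]
and the denominator is bounded above and below, uniformly in $k$. Lemmas~\ref{lem:upper} and~\ref{lem:lower} now give \eqref{riesz}. Thus the normalized orbit of \eqref{g} is a frame.

\section{Necessity of the conditions}\label{sec:necessity}

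In this section $T$ is normal, $\|T\|=1$, and $\{x_k\}$ is a frame with bounds $A,B$. We write $M_k=\|T^kg\|^2$.

\subsection{Reduction to a diagonal operator}

The following lemma is known \cite{Yu}, \cite[Theorem 2.3]{Tian1}. We include a short proof.

\begin{lemma}\label{lem:diagonal}
The operator $T$ has an orthonormal basis of eigenvectors, with distinct eigenvalues $\lambda_j\in\DD$ such that $|\lambda_j|\to1$.
\end{lemma}

\begin{proof}
The vector $g$ is cyclic, so we may assume that $T$ is multiplication by $z$ on $L^2(\mu)$ and that $g=1$. Since $\|T\|=1$, the numbers $M_k$ are nonincreasing and $M_k^{1/k}\to1$. For $r<1$, let $\Pi_r$ be the projection onto the functions supported in $\{|z|\le r\}$. Summing the lower frame inequality over an orthonormal basis of its range gives
\[
 A\operatorname{rank}\Pi_r\le\sum_k\|\Pi_rx_k\|^2\le M_0\sum_k\frac{r^{2k}}{M_k}<\infty .
\]
So $\mu$ consists of finitely many atoms on each such disk. If $f$ is the indicator function of $\TT$, then
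\[
 A\mu(\TT)\le\sum_{k\ge0}|\langle\bar z^nf,x_k\rangle|^2\le\sum_{k\ge n}|\langle f,x_k\rangle|^2\longrightarrow0\qquad(n\to\infty).
\]
Hence $\mu(\TT)=0$. There are infinitely many atoms because $\|T\|=1$.
\end{proof}

Until Section~\ref{subsec:conclusion} we assume that no $\lambda_j$ is zero, and we use the notation of Section~\ref{subsec:coordinates}. Constants may now depend on $A$, $B$, and $y_1$. Every $g_j$ is nonzero, and the energies
\[
 p_{j,k}=|u_j(k)|^2=\frac{|g_j|^2e^{-2ky_j}}{M_k}
\]
satisfy
\begin{equation}\label{sums}
 \sum_jp_{j,k}=1,\qquad A\le\sum_kp_{j,k}\le B .
\end{equation}
Jensen's inequality gives $M_{k+1}/M_k=\sum_jp_{j,k}e^{-2y_j}\ge\exp(-2\sum_jp_{j,k}y_j)$. Hence $M_k\ge M_0\exp(-2B\sum_jy_j)$ for all $k$. Since $M_k\to0$, we recover the necessary condition $\sum_jy_j=\infty$ of \cite{Tian2}. It remains to prove \eqref{ACz}.

\subsection{Analysis of the energies}

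The first step is to show that all eigenvalues in a light annulus are close to their peak energy at one common time.

\begin{lemma}\label{lem:time}
For every light $I$ there is $k_0\ge0$ such that
\[
 p_{j,k}\lesssim p_{j,k_0}\,e^{-2d_j|k-k_0|}\qquad\text{for all }k\ge0\text{ and all }j\text{ with }y_j\in I .
\]
\end{lemma}

\begin{proof}
Let $I=(\eta,\eta')$ have midpoint $y_*$. Write $M_k=M_k^-+M_k^+$, where $M_k^-$ collects the terms $|g_j|^2e^{-2ky_j}$ with $y_j\le y_*$ and $M_k^+$ collects the others. The ratio $M_k^+/M_k^-$ is nonincreasing and tends to zero. Let $k_0$ be the first $k$ with $M_k^-\ge M_k/2$.

For $k\ge k_0$, the weights $|g_j|^2e^{-2ky_j}/M_k^-$ are at most $2p_{j,k}$. Also, $y_j\le\eta+d_j$ whenever $y_j\le y_*$. Jensen's inequality gives
\[
 \frac{M_{k+1}^-}{M_k^-}\ge\exp\Bigl(-2\eta-4\sum_jp_{j,k}d_j\Bigr).
\]
Since $\sum_k\sum_jp_{j,k}d_j\le B$, multiplying these inequalities yields
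\[
 M_k\ge\tfrac12e^{-4B}M_{k_0}e^{-2\eta(k-k_0)},\qquad k\ge k_0 .
\]

Suppose that $k_0\ge1$. Then $y_*<y_1$, so $\eta'<2y_1$. For $1\le k<k_0$ we have $M_k^+\ge M_k/2$. Also, $y_j\ge\eta'-d_j$ whenever $y_j>y_*$. The same argument gives $M_{k-1}^+/M_k^+\ge\exp(2\eta'-4\sum_jp_{j,k}d_j)$. Hence
\[
 M_k\ge\tfrac12e^{-4B}M_{k_0-1}e^{2\eta'(k_0-1-k)}\gtrsim M_{k_0}e^{-2\eta'(k-k_0)},\qquad 0\le k<k_0 .
\]
In both ranges, with $l=k-k_0$, we get $p_{j,k}/p_{j,k_0}\lesssim e^{2\chi_I(l)-2ly_j}\le e^{-2d_j|l|}$.
\end{proof}

Fix a light $I$, take $k_0$ from Lemma~\ref{lem:time}, and put $\ell_j=p_{j,k_0}\le1$. Summing the estimate of the lemma over $k$ and using \eqref{sums} gives
\begin{equation}\label{dleell}
 d_j\lesssim\ell_j\qquad(y_j\in I).
\end{equation}

\begin{lemma}\label{lem:bump}
If $y_j\in I$, then
\[
 p_{j,k}\le C\ell_je^{-c\ell_j|k-k_0|}\quad(k\ge0),\qquad\qquad\sum_{|k-k_0|\le1/t}p_{j,k}\gtrsim\frac{\ell_j}{t}\quad(t\ge\ell_j).
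\]
\end{lemma}

\begin{proof}
We omit the index $j$. The sequence $M_k$ is log-convex by the Cauchy--Schwarz inequality, so $p_k$ is log-concave. Let $p_*=p_{k_*}$ be its maximum. By Lemma~\ref{lem:time}, $p_*\asymp\ell$. The set $\{k:p_k\ge p_*/2\}$ is an interval with at most $n=\lceil2B/p_*\rceil\lesssim1/\ell$ elements. Log-concavity then gives
\[
 p_k\le2p_*\,2^{-|k-k_*|/n}.
\]
Taking $k=k_0$ shows that $|k_0-k_*|\lesssim n$, and the first estimate follows.

For $0<\delta<1$, the set $J=\{k:p_k\ge\delta\ell\}$ is an interval containing $k_0$. By the first estimate,
\[
 \sum_{k\notin J}p_k\le\sum_k\sqrt{\delta\ell\,p_k}\lesssim\sqrt\delta .
\]
Fix $\delta$, depending only on $A$, $B$, and $y_1$, so that the left side is at most $A/2$. Then $J$ has at least $A/(2p_*)\gtrsim1/\ell$ elements. At least $\min\{\#J,1/t\}\gtrsim1/t$ of them are within distance $1/t$ of $k_0$. This gives the second estimate.
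\end{proof}

\subsection{The annular Carleson condition}

Let $y_j,y_q\in I$ with $q\ne j$, and represent $z_q-z_j$ by a complex number of least modulus. From the definition of $u_j$,
\begin{equation}\label{ratio}
 u_q(k)=\epsilon_{q,j}\Bigl(\frac{\ell_q}{\ell_j}\Bigr)^{1/2}u_j(k)\,e^{i(k-k_0)(z_q-z_j)},\qquad|\epsilon_{q,j}|=1 .
\end{equation}

We first use the lower frame bound. By \eqref{riesz}, the squared distance from $u_j$ to any multiple of $u_q$ is at least $A$. Let $\delta=|z_q-z_j|$. If $\delta\le c\ell_j/4$, with $c$ as in Lemma~\ref{lem:bump}, then
\[
 A\le\sum_kp_{j,k}\bigl|e^{i(k-k_0)(z_q-z_j)}-1\bigr|^2
 \le C\ell_j\sum_{l\in\ZZ}\delta^2l^2e^{-c\ell_j|l|/2}\lesssim\frac{\delta^2}{\ell_j^2}.
\]
In every case, therefore,
\begin{equation}\label{separation}
 |z_q-z_j|\gtrsim\ell_j .
\end{equation}

Next we use the upper frame bound. Let $t\ge\ell_j$, and let $\varphi(k)=u_j(k)$ for $|k-k_0|\le1/(2t)$ and $\varphi(k)=0$ otherwise. By Lemma~\ref{lem:bump}, $\|\varphi\|^2\gtrsim\ell_j/t$. If $|z_q-z_j|\le t$, then on the support of $\varphi$ the exponential in \eqref{ratio} has real part at least $e^{-1/2}\cos\frac12>\frac12$. Hence $|\langle u_q,\varphi\rangle|^2\ge\ell_q\|\varphi\|^4/(4\ell_j)$. By \eqref{riesz}, $\sum_q|\langle u_q,\varphi\rangle|^2\le B\|\varphi\|^2$, and so
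\begin{equation}\label{linear}
 \sum_{y_q\in I,\ |z_q-z_j|\le t}\ell_q\le\frac{4B\ell_j}{\|\varphi\|^2}\lesssim t,\qquad t\ge\ell_j .
\end{equation}
Finally, \eqref{dleell}, \eqref{separation}, \eqref{linear}, and \eqref{dyadic} give
\[
 \sum_{q\ne j}\frac{d_qd_j}{|z_q-z_j|^2}\lesssim\ell_j\sum_{y_q\in I,\ q\ne j}\frac{\ell_q}{|z_q-z_j|^2}\lesssim1 .
\]
This is \eqref{ACz}.

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}\label{subsec:conclusion}

When $\ker T=\{0\}$, Section~\ref{sec:construction} proves that (b) implies (a), with the vector \eqref{g}, and the present section proves the converse.

Suppose that $\ker T\ne\{0\}$. Under (b), and also under (a) by Lemma~\ref{lem:diagonal}, we can write $H=\CC e\oplus H'$ and $T=0\oplus T'$ with $T'$ invertible. Condition (b) is the same for $T$ and for $T'$, so it suffices to show the same for (a).

Projecting a normalized orbit frame of $T$ onto $H'$ gives a normalized orbit of $T'$, except that the first vector is rescaled. That orbit is therefore a frame for $H'$. Conversely, let $\{x_k'\}_{k\ge0}$ be a normalized orbit frame of $T'$, generated by $g'$. Since $T'$ is invertible, $\{x'_k\}_{k\ge1}$ is complete. A frame that remains complete after the removal of one vector remains a frame \cite{DS}, so $\{x'_k\}_{k\ge1}$ is a frame for $H'$. The normalized orbit of $e+g'$ under $T$ consists of these vectors and one vector outside $H'$. Its synthesis operator is bounded and onto $H$, so it is a frame. This proves Theorem~\ref{thm:main}.\qed

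\section{Eigenvalues on a spiral}\label{sec:spirals}

Write $\|x\|_{\ZZ}$ for the distance from $x$ to the nearest integer. A real number $\alpha$ is \emph{badly approximable} if $\inf_{p\in\mathbb N}p\|p\alpha\|_{\ZZ}>0$. Quadratic irrationals have this property, while almost every real number does not.

\begin{theorem}\label{thm:spiral}
Let $0<r_1\le r_2\le\cdots<1$ with $r_j\to1$ and $\sum_j(1-r_j)=\infty$. For $\alpha\in\RR$, define $T_\alpha$ on $\ell^2(\mathbb N)$ by $T_\alpha e_j=r_je^{2\pi ij\alpha}e_j$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\alpha$ is badly approximable, then $T_\alpha$ has a normalized orbit frame.
\item If $r_j=\exp(-j^{-\beta})$ with $0<\beta\le1$, then $T_\alpha$ has a normalized orbit frame only if $\alpha$ is badly approximable.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) There is $c_\alpha>0$ such that $|z_q-z_j|\ge c_\alpha/|q-j|$ for $q\ne j$. In particular, the eigenvalues are distinct. We verify \eqref{ACz}, with constants depending on $\alpha$. Let $I$ be light and $y_j\in I$.

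If $|z_q-z_j|\le d_j/2$, then every index $\nu$ between $j$ and $q$ has $d_\nu\ge d_j/2$. Lightness gives $|q-j|\le2/d_j$. So in every case $|z_q-z_j|\gtrsim d_j$.

Now let $t\ge d_j$. The indices $q$ with $|z_q-z_j|\le t$ satisfy $d_q\le2t$, and they are at least $L=c_\alpha/(2t)$ apart. The sequence $(d_\nu)$ is first nondecreasing and then nonincreasing. On the nonincreasing part, let $q'<q$ be consecutive indices of this kind. Then $d_q\le L^{-1}\sum_{q'<\nu\le q}d_\nu$. The nondecreasing part is treated symmetrically, and at most two indices are left over. Hence
\[
 \sum_{|z_q-z_j|\le t}d_q\le4t+L^{-1}\sum_\nu d_\nu\lesssim t .
\]
Now \eqref{dyadic} gives \eqref{ACz}, and Theorem~\ref{thm:main} applies.

(ii) By Theorem~\ref{thm:main}, condition \eqref{ACz} holds. The interval $(y_j-\rho_j,y_j+\rho_j)$ is light. For this interval $d_j=\rho_j$, and $d_q\ge\rho_j/2$ whenever $|y_q-y_j|\le\rho_j/2$. Thus \eqref{ACz} implies
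\[
 |z_q-z_j|\gtrsim\rho_j\qquad(q\ne j).
\]
Here $y_j=j^{-\beta}$. Let $r=\varepsilon j^{-(1+\beta)/2}$, so that $r\le\varepsilon y_j$. For small $\varepsilon$, the mean value theorem shows that the number of $q$ with $|y_q-y_j|<r$ is $\lesssim1+rj^{1+\beta}$. Hence $\sum_q(r-|y_q-y_j|)_+\lesssim\varepsilon+\varepsilon^2$, and therefore $\rho_j\gtrsim j^{-(1+\beta)/2}$.

It follows that, for some $c>0$ and all $j,p\in\mathbb N$,
\[
 c\,j^{-(1+\beta)/2}\le|z_{j+p}-z_j|\le2\pi\|p\alpha\|_{\ZZ}+p\,j^{-1-\beta}.
\]
Fix $R=\max\{1,4/c\}$. Given $p$, choose $j$ with $Rp\le j^{(1+\beta)/2}\le2Rp$. Then
\[
 2\pi\|p\alpha\|_{\ZZ}\ge\frac{c}{2Rp}-\frac1{R^2p}\ge\frac{c}{4Rp},
\]
so $\alpha$ is badly approximable.
\end{proof}

\begin{remark}
Take $r_j=e^{-1/j}$. The proof above gives $\rho_j\asymp1/j$, and $\Psi(y_j)=\log j+O(1)$. Replacing the coefficients of $g$ by comparable ones does not affect \eqref{riesz}, apart from the constants. Hence, for every sufficiently large integer $K$, the pair
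\[
 Te_j=e^{-1/j}e^{2\pi ij\sqrt2}\,e_j,\qquad g=\sum_{j\ge1}j^{-K-1/2}e_j
\]
has a normalized orbit that is a frame. If $\sqrt2$ is replaced by an irrational number that is not badly approximable, the moduli are unchanged and the essential spectrum is still $\TT$, but no vector generates a normalized orbit frame. So the necessary conditions of \cite{Tian1} and \cite{Tian2}, even taken together, are not sufficient for a given operator.
\end{remark}

\begin{remark}
Theorem~\ref{thm:spiral}(i) supplies explicit arguments for the existence theorem of \cite{Tian2}, and they are the same for every nondecreasing sequence of moduli. It does not supply the nearly tight bounds obtained there. Likewise, Theorem~\ref{thm:main} describes the operators and exhibits generating vectors for each of them, but it does not describe all generating vectors of a given operator.
\end{remark}

\section{Acknowledgments}

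Several ideas used here come from earlier work. Designing $g$ through an envelope of affine functions is the idea of Krishtal and Pfander \cite{KP}. The reformulation \eqref{riesz} is in \cite{Tian1}. The row and column sums \eqref{sums} are central in \cite{Tian2}, where $g$ is found by matrix scaling and a limiting argument. Local scales like $\rho_j$ are standard in weighted interpolation \cite{BDK,MMO}. Their use together with the Legendre transform to estimate Laplace integrals goes back at least to Lutsenko and Yulmukhametov \cite{LY}. Cutting the disk into annuli on which a weighted space resembles a Hardy space is in the spirit of Seip \cite{Seip}.

\end{document}
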